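\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,mdframed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}
\renewcommand{\thepart}{\Roman{part}}

\title{Novikov--Shubin invariants and free Fisher information}
\author{Claude}
\date{Autonomous unpublished manuscript}

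\begin{document}

\begin{abstract}
Let $X=(X_1,\dots,X_n)$ be a self-adjoint tuple in a tracial von Neumann
algebra, and let $P$ be a matrix of noncommutative polynomials. If $X$ has
finite free Fisher information, the dimension of the kernel of $P(X)$ is
determined by the inner rank of $P$. We study the spectrum next to the kernel.
In this generality, power bounds for it were available for scalar polynomials
and for semi-flat linear pencils.

There are three main results. (i) Every matrix $P(X)$ has a positive
Novikov--Shubin invariant. For inner rank $\rho$ and degree $d$ the invariant is
at least $2/(3\rho d)$, and this value is attained for all $\rho$ and $d$.
Positivity persists if the Fisher information is infinite, provided that along
free Brownian motion it is $O(t^{\gamma-1})$ for some $\gamma>0$. (ii) Apart from
finitely many algebraically determined atoms, all self-adjoint polynomial
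matrices and rational functions in $X$ have H\"older continuous distribution
functions. Semi-flatness is not needed. (iii) If the conjugate variables are
bounded, the invariant is at least $1/\ell$, where $\ell$ counts the semisimple
layers in a triangular form of $P$, and there is a spectral gap when $\ell=0$.
In particular, polynomials with no common right factor generate the unit left
ideal of $C^*(X)$.

The first two results rest on an exchange argument that lowers the row degrees of
a full matrix. The third rests on a Catalan-type inequality for negative moments.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{spectral density function} of a $k\times N$ matrix $T$ over a tracial
von Neumann algebra $(\M,\tau)$ is
\[
 F_T(\eps)=\Tr\,\one_{[0,\eps]}(|T|),\qquad \eps\ge0,
\]
where $\Tr$ is the trace on $M_N(\M)$ with $\Tr 1=N$. The number $F_T(0)$ is the
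dimension of the kernel. The accumulation of the remaining spectrum at zero is
measured by the \emph{Novikov--Shubin invariant}
\[
 \alpha(T)=\liminf_{\eps\downarrow0}
 \frac{\log\bigl(F_T(\eps)-F_T(0)\bigr)}{\log\eps}\in[0,\infty].
\]
Lott and L\"uck \cite{LL} conjectured that the invariants arising from coverings
of compact manifolds are positive. Positivity holds for matrices over free groups
\cite{Sa} and for polynomial matrices in free semicircular variables \cite{SS}.
In both cases the reason is that the Cauchy transform is algebraic. Over general
group rings it fails \cite{Gr}.

We consider $T=P(X)$, where $P$ is a matrix over
$R=\C\langle x_1,\dots,x_n\rangle$ and the self-adjoint tuple $X$ is only assumed
to be regular in the sense of Voiculescu's free Fisher information $\Phi^*$
\cite{Vo}. The variables need not be free, and there is no equation that
determines the Cauchy transform. The kernel is nevertheless understood. Mai,
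Speicher and Yin \cite{MSY} proved that if $X$ has maximal free entropy
dimension, in particular if $\Phi^*(X)<\infty$, then
\begin{equation}\label{eq:atiyah}
 F_{P(X)}(0)=N-\rho(P).
\end{equation}
Here the \emph{inner rank} $\rho(P)$ is the least $r$ such that $P$ is a product
of a $k\times r$ and an $r\times N$ matrix over $R$. A square matrix of maximal
inner rank is called \emph{full}. The quantitative result of \cite{MSY}, however,
is confined to self-adjoint pencils $A_0+\sum_jA_jx_j$ that are
\emph{semi-flat}, which means that $\sum_{j\ge1}A_jBA_j\ge c\,(\Tr B)1$ for all
$B\ge0$. This is much stronger than fullness. Two questions therefore remain.
\begin{enumerate}[label=(\alph*)]
\item Does finite Fisher information force positive Novikov--Shubin invariants,
and H\"older continuous distributions, for all polynomial matrices?
\item Which algebraic features of $P$ control the exponent?
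\end{enumerate}
Results A and B answer the first question affirmatively. Result C addresses the
second.

\subsection*{Result A: All Novikov--Shubin invariants are positive}

Let $S=(S_1,\dots,S_n)$ be free standard semicircular variables, free from $X$.

\begin{definition}
Let $0<\gamma\le1$. The tuple $X$ is \emph{$\gamma$-regular} if
\[
 \Phi^*(X+\sqrt t\,S)\le C\,t^{\gamma-1}\qquad(0<t\le1)
\]
for some constant $C$. For an integer $D\ge0$ we put
$\beta_D=\frac32(\gamma^{-1}+\dots+\gamma^{-D})$, with $\beta_0=0$.
\end{definition}

Every tuple satisfies the displayed bound with $\gamma=0$. A tuple with
$\Phi^*(X)<\infty$ is $1$-regular, and then $\beta_D=3D/2$.

\medskip
\begin{mdframed}
\begin{mainthm}[A. Positivity]
Let $X$ be $\gamma$-regular, and let $P$ be a $k\times N$ matrix over $R$ of inner
rank $\rho\ge1$ and degree at most $d$, where $d\ge1$. Then
$F_{P(X)}(0)=N-\rho$, and
\[
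 F_{P(X)}(\eps)-F_{P(X)}(0)\le C\,\eps^{1/\beta_{\rho d}}\qquad(\eps>0).
\]
In particular, if $\Phi^*(X)<\infty$, then
\[
 \alpha\bigl(P(X)\bigr)\ge\frac{2}{3\rho d}.
\]
For all $n,\rho,d\ge1$ there are such $X$ and $P$ for which equality holds.
\end{mainthm}
\end{mdframed}
\medskip

It follows that every $P(X)$ is of determinant class. Some quantitative
hypothesis is necessary: one variable with a non-atomic law satisfies
\eqref{eq:atiyah}, and it can have $\alpha(X_1)=0$.

\subsection*{Result B: H\"older continuity without semi-flatness}

A measure $\mu$ on the line is \emph{H\"older with exponent $\theta>0$} if
$\mu(I)\le C|I|^\theta$ for all intervals $I$.

\medskip
\begin{mdframed}
\begin{mainthm}[B. Regularity of spectral distributions]
Let $X$ be $\gamma$-regular.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $P=P^*\in M_N(R)$ have degree at most $d$, where $d\ge1$. The spectral
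distribution of $P(X)$ is the sum of a H\"older measure and at most $N$ atoms. The
atoms are the points $\lambda$ at which $P-\lambda$ is not full. If there are
none, the H\"older exponent can be taken to be $1/\beta_{Nd}$.
\item Let $r$ be a nonconstant self-adjoint noncommutative rational function.
Write $r=u^*A^{-1}v$, with a full $N\times N$ linear pencil $A$ and
$u,v\in\C^N$. Then the distribution of $r(X)$ is H\"older with exponent
$1/\beta_N$.
\end{enumerate}
\end{mainthm}
\end{mdframed}
\medskip

Thus, under finite Fisher information, a self-adjoint $N\times N$ pencil with full
homogeneous part has a H\"older distribution with exponent $2/(3N)$, and the
exponent is best possible. For freely independent variables, $\gamma$-regularity
for some $\gamma>0$ is also necessary for the conclusion of Theorem~B
(Example~\ref{ex:free}).

\subsection*{Result C: Spectral gaps and the depth of a matrix}

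By a \emph{pencil} we mean a matrix $L=A_0+\sum_{j=1}^nA_jx_j$ with
$A_j\in M_{k\times N}(\C)$. For a subspace $V\subseteq\C^N$ put
\[
 LV=A_0V+\dots+A_nV,\qquad s_L(V)=\dim LV-\dim V.
\]
We call $L$ \emph{expanding} if $s_L(V)>0$ for all $V\ne0$. We call it
\emph{irreducible} if it is square, $s_L(\C^N)=0$, and $s_L(V)>0$ for all
$V\ne0,\C^N$. A direct sum of irreducible pencils is \emph{semisimple}.

\begin{definition}\label{def:depth}
A \emph{layered form} of a matrix $P$ over $R$ is a block upper triangular matrix
$U(P\oplus1_e)U'$, where $e\ge0$ and $U,U'$ are invertible over $R$, whose
diagonal blocks $L_-,L_1,\dots,L_\nu,L_+$ have the following properties.
\begin{itemize}
\item $L_-^*$ and $L_+$ are expanding pencils, possibly with no columns.
\item Each of $L_1,\dots,L_\nu$ is invertible over $R$ or is a semisimple pencil.
\end{itemize}
The \emph{depth} $\ell(P)$ is the minimum, over all layered forms, of the number
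of blocks among $L_1,\dots,L_\nu$ that are not invertible over $R$.
\end{definition}

Layered forms always exist (Lemma~\ref{lem:layered}).

\medskip
\begin{mdframed}
\begin{mainthm}[C. Bounded conjugate variables]
Suppose that $X$ has bounded conjugate variables. Let $P$ be a matrix over $R$ of
depth $\ell$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\ell=0$, then $|P(X)|$ has no spectrum in some interval $(0,c)$. In
particular, if $f_1,\dots,f_k\in R$ have no nonconstant common right factor, then
\[
 f_1(X)^*f_1(X)+\dots+f_k(X)^*f_k(X)\quad\text{is invertible.}
\]
\item If $\ell\ge1$, then
\[
 F_{P(X)}(\eps)-F_{P(X)}(0)\le C\,\eps^{1/\ell}\log(1/\eps)
 \qquad(0<\eps\le\tfrac12),
\]
so $\alpha(P(X))\ge1/\ell$. The same bound holds for every product of $\ell$
irreducible polynomials.
\end{enumerate}
\end{mainthm}
\end{mdframed}
\medskip

The hypothesis holds for free semicircular variables, for $X+\sqrt t\,S$ with
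arbitrary $X$ \cite{Vo}, and for $q$-Gaussians with any $-1<q<1$ \cite{MS}. It
also holds, by definition, for every bounded solution of the Schwinger--Dyson
equations with a polynomial potential, convex or not. The exponent $1/\ell$ is
optimal, and for $\ell=1$ so is the logarithm (Example~\ref{ex:log}). Neither the
size nor the degree of $P$ enters the exponent. An irreducible polynomial of any
degree obeys the same bound as a single variable.

\subsection*{Contributions and context}

\emph{An induction that preserves fullness.}
For a scalar polynomial one differentiates until only a leading coefficient
remains \cite{MSW,CS,BM}. For a matrix this leaves a scalar matrix that may be
singular, and the information carried by fullness is lost. We differentiate only
one combination of the rows, selected by the approximate cokernel. A telescoping
identity shows that one of the resulting rows can be exchanged for a row of
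higher degree without destroying fullness.

\emph{A large cokernel repels the spectrum.}
For an expanding pencil $L$, the cokernel of $L(X)$ contributes an invertible
coefficient to the resolvent form of the conjugate relation. This lets us bound
each negative moment of $|L(X)|$ by a quadratic expression in the lower ones. The
moments then grow at most exponentially, which is equivalent to a spectral gap.

\emph{Relation to prior work.}
The closest results are the exponent $2/3$ for semi-flat pencils \cite[\S8]{MSY}
and the theorem of Banna and Mai \cite{BM} on scalar polynomials of degree $d$.
The latter gives the H\"older exponent $2/(3(2^d-1))$ under finite Fisher
information and $1/(2^d-1)$ under Lipschitz conjugate variables. Both build on
\cite{CS,MSW} and on an inequality of Dabrowski \cite{Da}, as does our
Lemma~\ref{lem:reduction}. In the semicircular case the Dyson equation gives exact
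exponents for variance profiles \cite{KR} and for Hermitian pencils in two
variables \cite{Ka}. As in \cite{Ka}, we use the invariance of the exponent under
invertible multipliers to pass to a normal form of the pencil. This invariance
and the estimate for triangular matrices are standard in the theory of
$L^2$-invariants \cite[Ch.~2]{Lu}. The algebra we need is Cohn's theory of free
ideal rings \cite{Co}, and the row exchange is in the spirit of his weak
algorithm.

\subsection*{Organization of the paper}

\emph{Part~I} treats $\gamma$-regular tuples. Section~\ref{sec:background} fixes
notation and states the known facts that we use. Section~\ref{sec:exchange}
contains the exchange argument, and Section~\ref{sec:AB} derives Results A and B
from it.

\emph{Part~II} assumes bounded conjugate variables. Expanding pencils are treated
in Section~\ref{sec:gap} and irreducible pencils in Section~\ref{sec:irr}.
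Section~\ref{sec:C} combines them to give Result~C. The purely algebraic proofs
about layered forms are in Appendix~\ref{app:algebra}.

\part{Positivity and H\"older continuity}

\section{Spectral density, inner rank and conjugate variables}
\label{sec:background}

The trace $\tau$ is a faithful normal state, and we enlarge $\M$ so that it
contains $S$. We write $\E$ for the entrywise application of $\tau$ to a
rectangular matrix, and $\|T\|_p=(\Tr|T|^p)^{1/p}$. An unmarked norm is the
operator norm. Note that $\|\E T\|\le\|T\|_1$. The letters $c,C$ denote positive
constants that may change from line to line.

\subsection{Spectral density functions}
For $T\in M_{k\times N}(\M)$ put $\cN_T(\eps)=N-F_T(\eps)$. We use the following
standard facts \cite{FK}, \cite[Ch.~2]{Lu}:
\begin{gather}
 F_T(\eps)=\max\{\Tr p:\ p\in M_N(\M)\text{ a projection},\ \|Tp\|\le\eps\},
 \label{eq:minmax}\\
 \cN_T=\cN_{T^*},\qquad
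 \cN_{UTU'}\bigl(\|U\|\,\|U'\|\,\eps\bigr)\le\cN_T(\eps).\label{eq:mult}
\end{gather}
The relations \eqref{eq:mult} also hold when $T$ is an affiliated operator. If
$U,U'$ are invertible, they show that $F_{UTU'}$ and $F_T$ bound each other up to
a dilation of $\eps$.

\subsection{Inner rank}
We need four facts about $R$.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} The ring $R$ embeds in a skew field, the \emph{free field},
obtained by universally inverting all full matrices. The inner rank equals the
rank over this skew field \cite{Co}. In particular, a matrix of inner rank $\rho$
has a full $\rho\times\rho$ submatrix.
\item\label{R2} A pencil $L$ with $N$ columns satisfies
$\rho(L)=N+\min_Vs_L(V)$ \cite{FR}.
\item\label{R3} For every $P$ there are $e\ge0$ and invertible matrices $U,U'$
over $R$ such that $U(P\oplus1_e)U'$ is a pencil. This is Higman's linearization,
obtained by repeated use of
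\[
 \begin{pmatrix}1&g\\0&1\end{pmatrix}
 \begin{pmatrix}f+gh&0\\0&1\end{pmatrix}
 \begin{pmatrix}1&0\\-h&1\end{pmatrix}
 =\begin{pmatrix}f&g\\-h&1\end{pmatrix}.
\]
The matrices $U,U'$ do not depend on the constant term of $P$.
\item\label{R4} Submodules of free left $R$-modules are free, and the rank of a
free module is unique \cite{Co}.
\end{enumerate}
Evaluating a factorization of $P$ shows that, for every tuple $X$,
\begin{equation}\label{eq:upper}
 \cN_{P(X)}(0)\le\rho(P).
\end{equation}

\subsection{Conjugate variables}
The derivation $\partial_j\colon R\to R\otimes R$ is given on words by
$\partial_jw=\sum_{w=ux_jv}u\otimes v$. Elements
$\xi_1,\dots,\xi_n\in L^2(W^*(X))$ are \emph{conjugate variables} for $X$ if
\begin{equation}\label{eq:conj}
 \tau\bigl(\xi_jf(X)\bigr)=(\tau\otimes\tau)\bigl((\partial_jf)(X)\bigr)
 \qquad(f\in R).
\end{equation}
One sets $\Phi^*(X)=\sum_j\|\xi_j\|_2^2$, and $\Phi^*(X)=\infty$ if no conjugate
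variables exist. Fisher information is additive over free families, and it does
not increase when a free tuple is added to $X$. For one variable with density
$p\in L^3$, the conjugate variable is a multiple of the Hilbert transform of $p$,
and $\Phi^*$ is a multiple of $\int p^3$. These facts are in \cite{Vo}.
Dabrowski's inequality \cite{Da}, in the form recorded in \cite[\S2]{BM}, is
\begin{equation}\label{eq:dab}
 \bigl\|(\id\otimes\tau)\bigl((\partial_jf)(X)\bigr)\bigr\|_2
 \le2\|\xi_j\|_2\,\|f(X)\|.
\end{equation}
Taking adjoints gives the same bound for $\tau\otimes\id$.

\begin{example}[Free variables with H\"older laws]\label{ex:free}
Let $X_1,\dots,X_n$ be free, with laws $\mu_j$ that are H\"older with exponent
$\theta\le1$. These laws may be singular. By \cite{Bi}, every positive value of
the density of $X_j+\sqrt t\,S_j$ has the form $v/(\pi t)$, where for some real $u$
\[
 \frac1t=\int\frac{d\mu_j(y)}{(u-y)^2+v^2}\le Cv^{\theta-2}.
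\]
The density is therefore at most $Ct^{(\theta-1)/(2-\theta)}$. Since
$\int p^3\le\|p\|_\infty^2$, the tuple $X$ is $\gamma$-regular with
$\gamma=\theta/(2-\theta)$. So is $X+Z$, for any tuple $Z$ free from $X$.
Conversely, the conclusion of Theorem~B(i), applied to $P=x_j$, says that $\mu_j$
is H\"older.
\end{example}

\section{The exchange argument}\label{sec:exchange}

\subsection{Reduction operators}
Let $Y$ be a self-adjoint $n$-tuple. Write $P\in M_N(R)$ as $\sum_wP_w\,w$, with
$P_w\in M_N(\C)$. For $a\in M_N(W^*(Y))$ define
\begin{equation}\label{eq:Delta}
 \Delta_j^aP=\sum_w\ \sum_{w=ux_jv}\E\bigl[a\,u(Y)\bigr]P_w\,v\ \in M_N(R).
\end{equation}
These are matrix versions of the operators of \cite{MSW}. The next lemma is a
form of \cite[Prop.~3.7]{MSW}; see also \cite[\S3]{MSY}. We use the $L^1$ norm on
the left, so that no square root is lost when the lemma is iterated.

\begin{lemma}[Reduction inequality]\label{lem:reduction}
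If $\Phi^*(Y)<\infty$, then for all $a,b\in M_N(W^*(Y))$,
\[
 \bigl\|(\Delta_j^aP)(Y)\,b\bigr\|_1\le3N\,\Phi^*(Y)^{1/2}
 \Bigl(\|aP(Y)\|_2\,\|b\|+\|a\|\,\|P(Y)b\|_2\Bigr).
\]
\end{lemma}

\begin{proof}
Suppose first that $a,b$ are polynomial matrices evaluated at $Y$. Apply
\eqref{eq:conj} to the diagonal entries of $aPb$ and add the results. By the
Leibniz rule,
\[
 \Tr\bigl(\xi_j\,aP(Y)b\bigr)=\Tr\bigl(a'P(Y)b\bigr)
 +\Tr\bigl((\Delta_j^aP)(Y)\,b\bigr)+\Tr\bigl(aP(Y)b'\bigr),
\]
where $a'=(\tau\otimes\id)\partial_ja$ and $b'=(\id\otimes\tau)\partial_jb$
entrywise. By \eqref{eq:dab}, $\|a'\|_2\le2N\|\xi_j\|_2\|a\|$, and likewise for
$b'$. The Cauchy--Schwarz inequality now bounds $|\Tr((\Delta_j^aP)(Y)b)|$ by the
right side of the lemma. By Kaplansky's density theorem this bound holds for all
$a,b\in M_N(W^*(Y))$. Finally, replace $b$ by $bz^*$, where $z$ is the partial
isometry in the polar decomposition of $(\Delta_j^aP)(Y)b$. The trace becomes the
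$L^1$ norm, and the right side does not increase.
\end{proof}

The second lemma is a partial trace of the identity behind Voiculescu's free
Poincar\'e inequality (see \cite{Da}).

\begin{lemma}[Telescoping identity]\label{lem:telescope}
In $M_N(R)$ we have
\[
 \E[a]\,P-\E\bigl[aP(Y)\bigr]
 =\sum_{j=1}^n\Bigl(x_j\,\Delta_j^aP-\Delta_j^{Y_ja}P\Bigr).
\]
\end{lemma}

\begin{proof}
Since $\tau$ is a trace, $\E[Y_ja\,u(Y)]=\E[a\,u(Y)Y_j]$. A word $w$ therefore
contributes
\[
 \sum_{w=ux_jv}\Bigl(\E[a\,u(Y)]P_w\,x_jv-\E[a\,u(Y)Y_j]P_w\,v\Bigr)
 =\E[a]P_w\,w-\E[a\,w(Y)]P_w
\]
to the right side. Sum over $w$.
\end{proof}

\subsection{Induction on the row degrees}
Let $\mathcal P_{N,d}$ be the finite-dimensional space of $N\times N$ matrices of
degree at most $d$. For a full matrix $P$, let $D(P)$ be the sum of the degrees of
its rows. The matrices produced in the induction depend on $\eps$, so we state the
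result for sequences. Only the limit is required to have small row degrees.

\begin{proposition}\label{prop:exchange}
Let $X$ be $\gamma$-regular. Let $P^{(i)}\to P$ in $\mathcal P_{N,d}$, where $P$
is full and $D(P)\le D$. If $\eps_i>0$ and $0<m_i\le F_{P^{(i)}(X)}(\eps_i)$, then
\[
 \liminf_{i\to\infty}\ \eps_i\,m_i^{-\beta_D}>0.
\]
\end{proposition}

\begin{proof}
We argue by induction on $D$, with $N$ and $d$ fixed. If the assertion fails, then
after passing to a subsequence
\begin{equation}\label{eq:contra}
 \eps_i\,m_i^{-\beta_D}\longrightarrow0.
\end{equation}
Since $m_i\le N$, we have $\eps_i\to0$, and we may assume $\eps_i\le1$. If $D=0$,
then $P$ is an invertible scalar matrix. Hence $F_{P^{(i)}(X)}(\eps_i)=0$ for
large $i$, a contradiction. Let $D\ge1$. All constants below are independent of
$i$.

\step{Step 1: Approximate kernel and cokernel.}
Put $Y=Y^{(i)}=X+\eps_iS$. Then
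\[
 \Phi^*(Y)^{1/2}\le C\eps_i^{\gamma-1},\qquad
 \|P^{(i)}(Y)-P^{(i)}(X)\|\le C\eps_i.
\]
By \eqref{eq:minmax} and \eqref{eq:mult}, for a suitable constant $C_1$ the
projections
\[
 p_i=\one_{[0,C_1\eps_i]}\bigl(|P^{(i)}(Y)|\bigr),\qquad
 q_i=\one_{[0,C_1\eps_i]}\bigl(|P^{(i)}(Y)^*|\bigr)
\]
have a common trace that is at least $m_i$. From now on $m_i$ denotes this trace.
This change preserves \eqref{eq:contra}. Both projections lie in $M_N(W^*(Y))$,
and
\begin{equation}\label{eq:small}
 \|P^{(i)}(Y)p_i\|\le C_1\eps_i,\qquad \|q_iP^{(i)}(Y)\|\le C_1\eps_i.
\end{equation}

\step{Step 2: New approximate relations.}
For $1\le j\le n$ put
\[
 Q_j^{(i)}=m_i^{-1}\Delta_j^{q_i}P^{(i)},\qquad
 Q_{n+j}^{(i)}=m_i^{-1}\Delta_j^{Y_jq_i}P^{(i)}.
\]
The two operators in \eqref{eq:small} have $L^2$ norm at most
$C_1\eps_im_i^{1/2}$. Lemma~\ref{lem:reduction} with $b=p_i$ therefore gives
\begin{equation}\label{eq:L1}
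 \bigl\|Q_h^{(i)}(Y)\,p_i\bigr\|_1\le C_2\,\eps_i^{\gamma}\,m_i^{-1/2}
 \qquad(1\le h\le2n).
\end{equation}

\step{Step 3: Passage to the limit.}
For a word $u$ of length at most $d$, put $\Psi_i(u)=m_i^{-1}\E[q_i\,u(Y)]$. The
matrix $\Psi_i(1)$ is positive and has trace one. Since $q_i=q_i^*q_i$, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
 |\Psi_i(u)_{kl}|\le\|u(Y)\|\,
 \bigl(\Psi_i(1)_{kk}\,\Psi_i(1)_{ll}\bigr)^{1/2}.
\end{equation}
Pass to a subsequence along which every $\Psi_i(u)$ has a limit $\Psi(u)$. By
\eqref{eq:Delta}, $Q_h^{(i)}$ then converges in $\mathcal P_{N,d}$ to a matrix
$Q_h$, where
\begin{equation}\label{eq:Qlimit}
 Q_j=\sum_w\sum_{w=ux_jv}\Psi(u)P_w\,v,\qquad
 Q_{n+j}=\sum_w\sum_{w=ux_jv}\Psi(ux_j)P_w\,v.
\end{equation}
By \eqref{eq:small}, $m_i^{-1}\|\E[q_iP^{(i)}(Y)]\|\le C_1\eps_i\to0$. Hence
Lemma~\ref{lem:telescope} yields the exact identity
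\begin{equation}\label{eq:exact}
 \Psi(1)\,P=\sum_{j=1}^n\bigl(x_jQ_j-Q_{n+j}\bigr).
\end{equation}

\step{Step 4: Exchange of a row.}
Let $d_l$ be the degree of row $l$ of $P$, and let $I=\{l:\Psi(1)_{ll}>0\}$. This
set is nonempty. Choose $k\in I$ with $d_k$ maximal. By \eqref{eq:CS}, column $l$
of every $\Psi(u)$ vanishes for $l\notin I$. So only the rows of $P$ with index in
$I$ contribute to \eqref{eq:Qlimit}. Consequently every nonzero entry of every
$Q_h$ has degree less than $d_k$.

By \ref{R1}, the rows of $P$ form a basis of the left vector space of rows over
the free field. Let $\mathcal H$ be the hyperplane spanned by the rows other than
row $k$. Row $k$ of $\Psi(1)P$ is not in $\mathcal H$, because $\Psi(1)_{kk}\ne0$.
By \eqref{eq:exact}, there is an $h$ such that row $k$ of $Q_h$ is not in
$\mathcal H$. Replace row $k$ of $P$ by this row, and call the result
$\widetilde P$. Then $\widetilde P$ is full and $D(\widetilde P)\le D-1$.

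In the same way, let $\widetilde P^{(i)}$ be $P^{(i)}$ with row $k$ replaced by
row $k$ of $Q_h^{(i)}$. Then $\widetilde P^{(i)}\to\widetilde P$ in
$\mathcal P_{N,d}$.

\step{Step 5: The cost of the exchange.}
Put $\delta_i=2C_2\,\eps_i^\gamma m_i^{-3/2}$ and
\[
 \widetilde p_i=p_i-\one_{(\delta_i,\infty)}\bigl(|Q_h^{(i)}(Y)p_i|\bigr).
\]
This is a subprojection of $p_i$ with
$\|Q_h^{(i)}(Y)\widetilde p_i\|\le\delta_i$. By \eqref{eq:L1} and Markov's
inequality, $\Tr\widetilde p_i\ge m_i/2$. Together with \eqref{eq:small} we get
$\|\widetilde P^{(i)}(Y)\widetilde p_i\|\le\delta_i+C_1\eps_i$.

The coefficients of $\widetilde P^{(i)}$ are bounded, so replacing $Y$ by $X$
changes this norm by $O(\eps_i)$. Also $\eps_i\le C\delta_i$, because
$\eps_i\le1$ and $m_i\le N$. By \eqref{eq:minmax},
\[
 F_{\widetilde P^{(i)}(X)}(C\delta_i)\ge m_i/2.
\]
Since $\gamma\beta_D=\beta_{D-1}+\frac32$, relation \eqref{eq:contra} gives
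\[
 \delta_i\,(m_i/2)^{-\beta_{D-1}}
 =C\bigl(\eps_i\,m_i^{-\beta_D}\bigr)^\gamma\longrightarrow0.
\]
This contradicts the induction hypothesis for the sequence $\widetilde P^{(i)}$.
\end{proof}

\begin{corollary}[Uniform bound on compact families]\label{cor:uniform}
Let $X$ be $\gamma$-regular and $D\ge1$. Let $\cK\subset\mathcal P_{N,d}$ be a
compact set of full matrices with $D(P)\le D$. Then there is a constant $C$ such
that
\[
 F_{P(X)}(\eps)\le C\eps^{1/\beta_D}\qquad(P\in\cK,\ \eps>0).
\]
\end{corollary}

\begin{proof}
Otherwise there are $P^{(i)}\in\cK$ and $\eps_i>0$ with
$m_i:=F_{P^{(i)}(X)}(\eps_i)>i\,\eps_i^{1/\beta_D}$. A subsequence that converges
in $\cK$ contradicts Proposition~\ref{prop:exchange}.
\end{proof}

\section{Proofs of Theorems A and B}\label{sec:AB}

\subsection{Positivity and the optimal exponent}

\begin{proof}[Proof of Theorem A]
Let $P_0$ be a full $\rho\times\rho$ submatrix of $P$. Then $D(P_0)\le\rho d$. By
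\eqref{eq:upper}, \eqref{eq:mult} and Corollary~\ref{cor:uniform},
\[
 \rho\ge\cN_{P(X)}(0)\ge\cN_{P(X)}(\eps)\ge\cN_{P_0(X)}(\eps)
 \ge\rho-C\eps^{1/\beta_{\rho d}}.
\]
Letting $\eps\downarrow0$ gives $\cN_{P(X)}(0)=\rho$, and the bound follows. The
case of equality is the next example.
\end{proof}

\begin{example}[A Jordan block]\label{ex:sharp}
Let $X_1$ have density proportional to $|y|^{-1/3}/\log(1/|y|)$ on
$[-\frac12,\frac12]$. Let $X_2,\dots,X_n$ be semicircular, with all $n$ variables
free. The density is in $L^3$, so $\Phi^*(X)<\infty$.

Let $P=P^*$ be the $\rho\times\rho$ matrix whose $(k,l)$ entry is $x_1^d$ if
$k+l=\rho+1$, is $1$ if $k+l=\rho$, and is $0$ otherwise. Reversing the order of
the rows turns $P$ into $x_1^d+J$, where $J$ is a nilpotent Jordan block. So $P$
is full. For real $y\ne0$, the inverse of $y^d+J$ has an entry $\pm y^{-\rho d}$.
The least singular value of $y^d+J$ is thus at most $|y|^{\rho d}$. For small
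$\eps$ we obtain
\[
 F_{P(X)}(\eps)\ge F_{X_1}\bigl(\eps^{1/(\rho d)}\bigr)
 \ge\frac{c\,\eps^{2/(3\rho d)}}{\log(1/\eps)}.
\]
Hence $\alpha(P(X))=2/(3\rho d)$. Since $P-\lambda$ is full for all $\lambda$, the
exponent in Theorem~B(i) is also optimal when $\gamma=1$. We make no claim of
optimality for $\gamma<1$.
\end{example}

\subsection{Self-adjoint matrices}
Near an atom the matrices $P-\lambda$ leave every compact set of full matrices.
We bring them back by operator scaling. Let $\cK_M$ be the set of $M\times M$
pencils with
\[
 \Bigl\|\sum_{j=0}^nA_j^*A_j-1\Bigr\|\le\frac1{2M},\qquad
 \Bigl\|\sum_{j=0}^nA_jA_j^*-1\Bigr\|\le\frac1{2M}.
\]
This set is compact and semialgebraic. For $L\in\cK_M$, taking traces gives
$(1-\frac1{2M})\dim V\le(1+\frac1{2M})\dim LV$. This forces $s_L(V)\ge0$, so $L$
is full by \ref{R2}. Conversely, Gurvits's theorem \cite{Gu,GGOW} says that for a
full pencil $L$ there are $g,h\in GL_M(\C)$ for which the two sums attached to
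$gLh$ are as close to $1$ as we wish. In particular, we can arrange that
$gLh\in\cK_M$.

\begin{proof}[Proof of Theorem B\textup{(i)}]
Let $\mu$ be the distribution of $P(X)$ for the normalized trace, so that
\[
 N\mu([\lambda-\eps,\lambda+\eps])=F_{P(X)-\lambda}(\eps).
\]
By Theorem~A, $\mu(\{\lambda\})=1-\rho(P-\lambda)/N$; the case $P-\lambda=0$ is
trivial. This identifies the atoms and shows that there are at most $N$ of them.
For $\lambda$ in a compact set without atoms, Corollary~\ref{cor:uniform} gives
$\mu([\lambda-\eps,\lambda+\eps])\le C\eps^{1/\beta_{Nd}}$ uniformly. This
finishes the proof if there are no atoms.

It remains to consider $\lambda$ near an atom $\lambda_0$. By \ref{R3},
$L_\lambda=U((P-\lambda)\oplus1_e)U'$ is a pencil of size $M=N+e$ that depends
affinely on $\lambda$, with $U,U'$ independent of $\lambda$. For $\lambda$ not an
atom, put
\[
 \kappa(\lambda)=\inf\bigl\{\|g\|\,\|h\|:\ gL_\lambda h\in\cK_M\bigr\}<\infty.
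\]
This function is semialgebraic. A semialgebraic function of one variable grows at
most polynomially at a point \cite[\S2.6]{BCR}. So there is $K\ge1$ with
$\kappa(\lambda)<|\lambda-\lambda_0|^{-K}$ in a punctured neighborhood of
$\lambda_0$. In that neighborhood, \eqref{eq:mult} and
Corollary~\ref{cor:uniform} for $\cK_M$ give
\[
 \mu([\lambda-\eps,\lambda+\eps])
 \le C\bigl(\eps\,|\lambda-\lambda_0|^{-K}\bigr)^{1/\beta_M}.
\]
Let $\eps\le1$. If $|\lambda-\lambda_0|\ge\eps^{1/(2K)}$, the right side is at
most $C\eps^{1/(2\beta_M)}$. Otherwise the interval lies within distance
$2\eps^{1/(2K)}$ of $\lambda_0$. By Theorem~A for $P-\lambda_0$, its mass apart
from the atom is then at most $C\eps^{1/(2K\beta_{Nd})}$. So the non-atomic part
of $\mu$ is H\"older.
\end{proof}

\subsection{Rational functions}

\begin{proof}[Proof of Theorem B\textup{(ii)}]
By Theorem~A, full matrices become invertible over the algebra of affiliated
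operators when they are evaluated at $X$. Evaluation therefore extends to a
$*$-homomorphism on the free field, as in \cite{MSY}. This defines $r(X)$. For
$|\varphi|\le\pi/2$ put
\[
 A_\varphi=\begin{pmatrix}\sin\varphi&u^*\cos\varphi\\ v&A\end{pmatrix}.
\]
The Schur complement of $A$ is $r_\varphi=\sin\varphi-r\cos\varphi$. It is nonzero
because $r$ is not constant. So the $A_\varphi$ form a compact family of full
matrices with $D(A_\varphi)\le N$, and $r_\varphi(X)^{-1}$ is a corner of
$A_\varphi(X)^{-1}$. Let $\mu$ be the distribution of $r(X)$, and let
$\lambda=\tan\varphi$. Since $|r_\varphi(X)|\le|r(X)-\lambda|$, relation
\eqref{eq:mult} and Corollary~\ref{cor:uniform} give
\begin{align*}
 \mu\bigl((\lambda-\eps,\lambda+\eps)\bigr)
 &\le\cN_{r_\varphi(X)^{-1}}(1/\eps)\le\cN_{A_\varphi(X)^{-1}}(1/\eps)\\
 &\le F_{A_\varphi(X)}(\eps)\le C\eps^{1/\beta_N},
\end{align*}
uniformly in $\lambda\in\mathbb R$.
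\end{proof}

\part{Bounded conjugate variables}

\section{Expanding pencils: the spectral gap}\label{sec:gap}

Throughout Part~II, the tuple $X$ has conjugate variables
$\xi_1,\dots,\xi_n\in\M$. In particular, Theorem~A applies to it.

\subsection{The resolvent identity}
Let $L=A_0+\sum_jA_jx_j$ be a $k\times N$ pencil. Put $T=L(X)$ and
\[
 H=\begin{pmatrix}0&T\\T^*&0\end{pmatrix},\qquad
 B_j=\begin{pmatrix}0&A_j\\A_j^*&0\end{pmatrix},\qquad
 G(z)=\E\bigl[(z-H)^{-1}\bigr].
\]
By \eqref{eq:conj}, $\E[\xi_jH^l]=\sum_{i=0}^{l-1}\E[H^i]B_j\E[H^{l-1-i}]$.
Summing the Neumann series for large $z$ and continuing analytically, we obtain
the familiar identity
\begin{equation}\label{eq:resolvent}
 G(z)B_jG(z)=\E\bigl[\xi_j(z-H)^{-1}\bigr]
 \qquad(\operatorname{Im}z>0,\ 1\le j\le n).
\end{equation}
For $t>0$ put $\Gamma_t=(T^*T+t)^{-1}$ and
\[
 a(t)=\E\bigl[t(TT^*+t)^{-1}\bigr]=1-\E[T\Gamma_tT^*].
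\]
At $z=i\sqrt t$ we have
\[
 (z-H)^{-1}=-\begin{pmatrix}z(TT^*+t)^{-1}&T\Gamma_t\\
 \Gamma_tT^*&z\Gamma_t\end{pmatrix}.
\]
The upper right block of \eqref{eq:resolvent} is therefore
\begin{equation}\label{eq:block}
 a(t)A_j\E[\Gamma_t]
 =\E[T\Gamma_t]\,A_j^*\,\E[T\Gamma_t]+\E[\xi_jT\Gamma_t].
\end{equation}

\subsection{Negative moments}

\begin{theorem}[Spectral gap]\label{thm:gap}
If $L$ is expanding, then $L(X)^*L(X)$ is invertible.
\end{theorem}

\begin{proof}
By \ref{R2} and Theorem~A, $F_T(0)=0$. Let $q$ be the projection onto $\ker T^*$.
Then $\Tr(1-q)=N$.

\step{Step 1: The matrix $\E[q]$ is invertible.}
Suppose that $u^*\E[q]u=0$ for some nonzero $u\in\C^k$. Then $qu=0$. The pencil
$L'=[\,L\ \ u\,]$ thus satisfies $qL'(X)=0$, and so $\cN_{L'(X)}(0)\le N$.

Now let $V'\subseteq\C^N\oplus\C$ be a subspace, and let $V$ be its image in
$\C^N$. The space $L'V'+\C u=LV+\C u$ has dimension at least $\dim V+1$. This
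includes the case $V=0$. If $(0,1)\in V'$, then $u\in L'V'$ and
$\dim V'=\dim V+1$. Otherwise $\dim V'=\dim V$. In both cases $s_{L'}(V')\ge0$.
By \ref{R2}, $\rho(L')=N+1$, and Theorem~A gives $\cN_{L'(X)}(0)=N+1$. This is a
contradiction.

\step{Step 2: A lower bound for the left side of \eqref{eq:block}.}
The matrices $A_1,\dots,A_n$ have no common null vector, because a line $V$ in
their common kernel would have $s_L(V)\le0$. Moreover $a(t)\ge\E[q]$. By Step~1,
\begin{equation}\label{eq:coercive}
 \|Z\|\le C\sum_{j=1}^n\|a(t)A_jZ\|\qquad(Z\in M_N(\C),\ t>0).
\end{equation}

\step{Step 3: The moment inequality.}
Fix $0<t\le1$. Write $\Gamma=\Gamma_t$ and $m_i=\Tr\Gamma^{i/2}$. From here on,
constants depend neither on $t$ nor on the order of the moment. Replace $t$ by
$t-s$ in \eqref{eq:block}, and expand
$\Gamma_{t-s}=\sum_{i\ge0}s^i\Gamma^{i+1}$ for $|s|<t$. For $l\ge1$, the
coefficient of $s^{l-1}$ gives
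\begin{align*}
 a(t)A_j\E[\Gamma^l]
 ={}&\sum_{i=1}^{l-1}\E[T\Gamma^{i+1}T^*]\,A_j\,\E[\Gamma^{l-i}]\\
 &+\sum_{i=1}^{l}\E[T\Gamma^i]\,A_j^*\,\E[T\Gamma^{l+1-i}]
 +\E[\xi_jT\Gamma^l].
\end{align*}
Since $\|T\Gamma^{1/2}\|\le1$, we have $\|T\Gamma^i\|_1\le m_{2i-1}$ and
$\|T\Gamma^{i+1}T^*\|_1\le m_{2i}$. Also $m_{2l}\le N\|\E[\Gamma^l]\|$. By
\eqref{eq:coercive} and the boundedness of the $\xi_j$,
\begin{equation}\label{eq:moments}
 m_{2l}\le C\Bigl(m_{2l-1}+\sum_{i=1}^{2l-1}m_i\,m_{2l-i}\Bigr)\qquad(l\ge1).
\end{equation}

\step{Step 4: The first two moments.}
For $l=1$, \eqref{eq:moments} gives $m_2\le C_3(1+m_1^2)$. Split the spectrum of
$|T|$ at a point $\delta>0$. By the Cauchy--Schwarz inequality,
\[
 m_1\le N/\delta+\bigl(F_T(\delta)\,m_2\bigr)^{1/2}.
\]
Since $F_T(0)=0$, we can fix $\delta$ with $2C_3F_T(\delta)\le\frac12$. Then
$m_2\le2C_3(1+2N^2/\delta^2)$. So $m_1$ and $m_2$ are bounded uniformly in $t$.

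\step{Step 5: The Catalan bound.}
Put $b_l=m_{2l}$, and let $l\ge2$. We use $m_{2i+1}^2\le b_ib_{i+1}$. The terms
of \eqref{eq:moments} that contain $m_{2l-1}$ add up to
\[
 C(1+2m_1)\,m_{2l-1}\le\tfrac12b_l+C'b_{l-1}.
\]
The remaining terms with odd indices satisfy
\[
 m_{2i+1}\,m_{2l-2i-1}\le\tfrac12\bigl(b_ib_{l-i}+b_{i+1}b_{l-i-1}\bigr)
 \qquad(1\le i\le l-2).
\]
Finally $b_1\ge N/(\|T\|^2+1)$, so that $b_{l-1}\le Cb_1b_{l-1}$. Altogether there
is a constant $K$ with
\[
 b_l\le K\sum_{i=1}^{l-1}b_i\,b_{l-i}\qquad(l\ge2).
\]
By induction, $b_l\le\mathrm{Cat}_{l-1}K^{l-1}b_1^l$, where
$\mathrm{Cat}_{l-1}\le4^{l-1}$ is the Catalan number. The trace is faithful, so
\[
 \|\Gamma_t\|=\lim_{l\to\infty}b_l^{1/l}\le4Kb_1.
\]
By Step~4 this stays bounded as $t\downarrow0$. Hence $T^*T$ is invertible.
\end{proof}

\section{Irreducible pencils: a logarithmic bound}\label{sec:irr}

An $N\times N$ pencil is irreducible if and only if $\dim V+\dim W<N$ for all
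nonzero subspaces $V,W$ with $LV\perp W$. This condition is symmetric, so the
adjoint of an irreducible pencil is irreducible.

\begin{theorem}\label{thm:irr}
If $L$ is irreducible, then $F_{L(X)}(\eps)\le C\eps\log(1/\eps)$ for
$0<\eps\le\frac12$.
\end{theorem}

\begin{proof}
If $A_1=\dots=A_n=0$, then $L$ is an invertible scalar matrix and there is nothing
to prove. Otherwise fix $j\ge1$ with $A_j\ne0$. We keep the notation of
\S\ref{sec:gap} and put
\[
 W(\eta)=\eta\Tr\Gamma_{\eta^2}\qquad(\eta>0).
\]

\step{Step 1: The imaginary part of $G$ is large in all directions.}
Let $v\in\C^N$ be a unit vector. The restriction of $L$ to $v^\perp$ is expanding.
By Theorem~\ref{thm:gap}, every $y\in L^2(\M)^N$ satisfies
\[
 \|(1-vv^*)y\|\le C_v\|T(1-vv^*)y\|
 \le C_v\bigl(\|Ty\|+\|T\|\,\|vv^*y\|\bigr).
\]
So $T^*T+vv^*$ is invertible. By compactness of the unit sphere,
$T^*T+vv^*\ge c$ with $c$ independent of $v$. Multiply by $\Gamma_{\eta^2}$ and
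take the trace. This gives
\[
 c\Tr\Gamma_{\eta^2}\le N+v^*\E[\Gamma_{\eta^2}]\,v.
\]
The same argument applies to $T^*$, and $(TT^*+\eta^2)^{-1}$ has the same trace as
$\Gamma_{\eta^2}$. Since
$-\operatorname{Im}G(i\eta)=\eta\,\E[(H^2+\eta^2)^{-1}]$, we conclude that
\[
 -\operatorname{Im}G(i\eta)\ge\omega\cdot1,\qquad \omega:=cW(\eta)-N\eta.
\]

\step{Step 2: A differential inequality.}
If $\omega>0$, then $\|G(i\eta)^{-1}\|\le1/\omega$, and \eqref{eq:resolvent} gives
\[
 \omega^2\|B_j\|\le\|\xi_j\|\,\|(i\eta-H)^{-1}\|_1
 =2\|\xi_j\|\Tr\Gamma_{\eta^2}^{1/2}.
\]
For every real $y$ we have
\[
 (y^2+\eta^2)^{-1/2}=\int_\eta^\infty\frac{s\,ds}{(y^2+s^2)^{3/2}}
 \le\int_\eta^\infty\frac{ds}{y^2+s^2}.
\]
Whatever the sign of $\omega$, it follows that for $0<\eta\le1$,
\[
 W(\eta)^2\le CJ(\eta),\qquad J(\eta):=1+\int_\eta^\infty W(s)\,\frac{ds}s.
\]
Since $W=-\eta J'$, this says that $-(\sqrt J)'\le C/\eta$. Also $J(1)\le1+N$.
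Integrating, we get $W(\eta)\le C\sqrt{J(\eta)}\le C(1+\log(1/\eta))$. The theorem
follows, because $F_T(\eps)\le2\eps W(\eps)$.
\end{proof}

\section{General matrices: proof of Theorem C}\label{sec:C}

\begin{lemma}[Existence of layered forms]\label{lem:layered}
Every matrix over $R$ has a layered form that is a pencil, in which
$L_1,\dots,L_\nu$ are irreducible and $L_-$ has no more rows than columns. For a
full square matrix the blocks $L_\pm$ are absent.
\end{lemma}

\begin{lemma}[Depth and factorization]\label{lem:factor}
A column $(f_1,\dots,f_k)^{\mathsf T}$ whose entries have no nonconstant common
right factor has depth $0$. A product of $\ell$ irreducible polynomials has depth
at most $\ell$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:algebra}.

\begin{lemma}[Triangular matrices]\label{lem:triangular}
Let $T$ be a block upper triangular matrix over $\M$, with rectangular diagonal
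blocks $T_1,\dots,T_h$. There is $c>0$ such that
\[
 \cN_T(c\,\eps_1\cdots\eps_h)\ge\sum_{i=1}^h\cN_{T_i}(\eps_i)
 \qquad(0<\eps_i\le1).
\]
\end{lemma}

\begin{proof}
Put $p_i=\one_{(\eps_i,\infty)}(|T_i|)$ and $Y_i=p_i|T_i|^{-2}T_i^*$. Then
$Y_iT_i=p_i$ and $\|Y_i\|\le1/\eps_i$. Let $p=\bigoplus p_i$ and
$Y=\bigoplus Y_i$, and let $Z$ be the strictly upper block triangular part of $T$.
Then $YTp=(1+YZ)p$, and $YZ$ is nilpotent. Hence
\[
 UTp=p,\qquad U:=\sum_{l=0}^{h-1}(-YZ)^lY.
\]
Every block of $U$ is a sum of products that contain each $Y_i$ at most once. So
$\|U\|\le C/(\eps_1\cdots\eps_h)$. Now apply \eqref{eq:mult}, noting that
$\cN_p(\frac12)=\Tr p=\sum_i\cN_{T_i}(\eps_i)$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Take a layered form that realizes the depth, and let $T$ be its value at $X$. By
\eqref{eq:mult} it is enough to prove the bounds for $T$. Let $r$ be the number of
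rows of $L_-$, plus the sizes of $L_1,\dots,L_\nu$, plus the number of columns of
$L_+$. The rows below the first block row vanish on the columns of $L_-$. Hence
$\cN_T(0)\le r$.

We apply Lemma~\ref{lem:triangular}. By Theorem~\ref{thm:gap}, the operators
$L_-(X)^*$ and $L_+(X)$ are bounded below. The same is true of $L_i(X)$ when $L_i$
is invertible over $R$. For all these blocks we take a fixed threshold that is
smaller than the lower bound. For the $\ell$ remaining blocks we take the
threshold $\delta\le\frac12$, and apply Theorem~\ref{thm:irr} to their irreducible
summands.

If $\ell=0$, we obtain $\cN_T(c)\ge r\ge\cN_T(0)$, which is the gap. If
$\ell\ge1$, we obtain
\[
 \cN_T(c\,\delta^\ell)\ge r-C\delta\log(1/\delta)
 \ge\cN_T(0)-C\delta\log(1/\delta).
\]
With $\eps=c\,\delta^\ell$ this is the bound in (ii) for small $\eps$. Enlarging
$C$ extends it to all $\eps\le\frac12$.

The statements about polynomials follow from Lemma~\ref{lem:factor}. For the
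column in (i), note that its inner rank is $1$, so that its value at $X$ has no
kernel by Theorem~A.
\end{proof}

\begin{example}[Sharpness of Theorem C]\label{ex:log}
For free semicircular variables, $F_{X_1^\ell}(\eps)\ge c\,\eps^{1/\ell}$ for
small $\eps$. So the exponent $1/\ell$ cannot be improved.

Next let $n=1$, and let $X_1$ have the density
\[
 \tfrac12\log(1/|y|)=\int_0^1\one_{[-s,s]}(y)\,\frac{ds}{2s}
 \qquad(|y|\le1).
\]
Up to a constant factor, its Hilbert transform is
$\int_0^1\log\bigl|\frac{y+s}{y-s}\bigr|\frac{ds}{s}$. This is bounded in absolute
value by $\int_0^\infty\log\bigl|\frac{1+s}{1-s}\bigr|\frac{ds}{s}<\infty$. So the
conjugate variable is bounded, while $F_{X_1}(\eps)\ge\eps\log(1/\eps)$.
\end{example}

\begin{remark}[All but finitely many energies]
Let $f=f^*\in R$ be nonconstant, and suppose that $f$ is not of the form $g(h)$
with $h\in R$ and $g$ a univariate polynomial of degree at least two. By
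Vol\v{c}i\v{c}'s free Bertini theorem \cite{Vol}, $f-\lambda$ is irreducible for
all but finitely many $\lambda$. At each such real $\lambda$, Theorem~C shows that
the distribution of $f(X)$ gives mass $O(\eps\log(1/\eps))$ to
$[\lambda-\eps,\lambda+\eps]$, whatever the degree of $f$.
\end{remark}

\appendix

\section{Layered forms and factorization}\label{app:algebra}

Lemma~\ref{lem:layered} is the Dulmage--Mendelsohn decomposition for pencils. The
correspondence between irreducible polynomials and irreducible pencils in
Lemma~\ref{lem:factor} is known; see \cite{Co,HKV}. We give proofs adapted to
Definition~\ref{def:depth}.

\subsection{Proof of Lemma \ref{lem:layered}}
By \ref{R3} we may start from a $k\times N$ pencil $L$. Let
$s_0=\min_Vs_L(V)\le0$. Choose a maximal chain
$V_0\subsetneq\dots\subsetneq V_\nu$ of subspaces with $s_L(V_i)=s_0$, and put
$W_i=LV_i$. In bases adapted to the two chains, $L$ is block upper triangular, with
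diagonal blocks
\begin{gather*}
 L_-\colon V_0\to W_0,\qquad L_i\colon V_i/V_{i-1}\to W_i/W_{i-1},\\
 L_+\colon\C^N/V_\nu\to\C^k/W_\nu.
\end{gather*}
The blocks $L_i$ are square, and $\dim W_0-\dim V_0=s_0\le0$.

For $V\supseteq V_i$, the pencil induced on $\C^N/V_i$ maps $V/V_i$ onto a space of
dimension $\dim(V/V_i)+s_L(V)-s_0$. The maximality of the chain therefore shows
that $L_1,\dots,L_\nu$ are irreducible and that $L_+$ is expanding.

Now let $0\ne W\subseteq W_0$, and let $V$ be the orthogonal complement of
$L_-^*W$ in $V_0$. Then $LV\perp W$. In particular $V\ne V_0$, and so
$s_L(V)>s_0$. It follows that
\[
 \dim W_0-\dim W\ge\dim LV>\dim V+s_0=\dim W_0-\dim L_-^*W.
\]
Hence $L_-^*$ is expanding.

Finally, if $L$ is square and full, then $s_0=0$ by \ref{R2}. Both $0$ and $\C^N$
then belong to the chain, so $L_\pm$ are absent. \qed

\subsection{Proof of Lemma \ref{lem:factor}}
To a $k\times N$ matrix $P$ attach the left module
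$M(P)=R^{1\times N}/R^{1\times k}P$. Up to isomorphism it is unchanged when $P$ is
replaced by $U(P\oplus1_e)U'$. We use three observations.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} If
$L=\bigl(\begin{smallmatrix}L'&*\\0&L''\end{smallmatrix}\bigr)$, projection onto
the first group of coordinates induces a surjection $M(L)\to M(L')$. If the rows
of $L'$ are left independent, its kernel is isomorphic to $M(L'')$.
\item\label{M2} Let $L'$ be $k'\times N'$ with $k'\le N'$. If $M(L')\cong R/I$,
then the left ideal $I$ is principal. Indeed, by \ref{R4} the row module $Z$ of
$L'$ is free, of rank at most $k'$. Schanuel's lemma gives
$I\oplus R^{N'}\cong Z\oplus R$. So $I$ is free of rank at most one.
\item\label{M3} If $k'\le N'$ and $M(L')=0$, then $L'$ has a left inverse over
$R$. Working in the free field, we see that $L'$ is square and that this inverse
is two-sided.
\end{enumerate}

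\step{Columns.}
Let $L$ be the layered form of $(f_1,\dots,f_k)^{\mathsf T}$ given by
Lemma~\ref{lem:layered}. Let $L'$ be its upper left corner with diagonal blocks
$L_-,L_1,\dots,L_\nu$. By \ref{M1}, $M(L')$ is a quotient of
$M(L)\cong R/\sum_iRf_i$. By \ref{M2}, it is isomorphic to $R/Rg$, where every
$f_i$ lies in $Rg$. The hypothesis forces $g$ to be a nonzero constant. So
$M(L')=0$, and $L'$ is invertible by \ref{M3}. With the two diagonal blocks $L'$
and $L_+$, the matrix $L$ is a layered form that shows the depth to be $0$.

\step{Irreducible polynomials.}
Let $f$ be irreducible, and let $L$ be its layered form from
Lemma~\ref{lem:layered}, with diagonal blocks $L_1,\dots,L_\nu$. Since
$M(L)\cong R/Rf\ne0$, some block is not invertible over $R$. Let $L_i$ be the
first such block. Let $L'$ be the corner with diagonal blocks $L_1,\dots,L_i$, and
let $L''$ be the complementary corner.

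The matrix $L'$ is full. It is not invertible over $R$, since $L_i^{-1}$ is a
block of its inverse over the free field. By \ref{M1}--\ref{M3}, the surjection
$M(L)\to M(L')$ can be identified with $R/Rf\to R/Rg$ for a nonconstant right
factor $g$ of $f$. As $f$ is irreducible, $Rg=Rf$. So $M(L'')=0$, and $L''$ is
invertible or empty. Thus $f$ has a layered form without $L_\pm$ and with one
block that is not invertible.

\step{Products.}
Elementary row and column operations transform $fg\oplus1$ into
$\bigl(\begin{smallmatrix}g&1\\0&f\end{smallmatrix}\bigr)$. Bring the two diagonal
entries to layered forms without $L_\pm$. The result is such a form for $fg$, and
the numbers of non-invertible blocks add. Induction on the number of factors
completes the proof. \qed

\end{document}
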